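\documentclass{amsart}

\usepackage{enumerate, amssymb, mathtools}

\newcommand{\tto}{\rightrightarrows}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\rCs}[1]{C_r^{*}(#1)}
\newcommand{\maB}{\mathcal B}
\newcommand{\maC}{\mathcal C}
\newcommand{\maG}{\mathcal G}
\newcommand{\maH}{\mathcal H}
\newcommand{\maJ}{\mathcal J}
\newcommand{\maK}{\mathcal K}
\newcommand{\maN}{\mathcal N}
\newcommand{\maT}{\mathcal T}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frf}{\mathfrak f}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frl}{\mathfrak l}
\newcommand{\frs}{\mathfrak s}
\newcommand{\hM}{\widehat M}

\newtheorem{theorem}{Theorem}[section]
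\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fredholm conditions with non-amenable isotropy]{Fredholm conditions on
non-compact manifolds: non-amenable isotropy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carvalho, Nistor, and Qiao proved that a pseudodifferential operator on a
stratified submersion groupoid with amenable isotropy groups is Fredholm exactly
when it is elliptic and its limit operators are invertible. The same criterion
is known for amenable groupoids. We show that no hypothesis on the identity
components of the isotropy groups is needed. The criterion holds for every
Hausdorff Lie groupoid with a dense pair groupoid orbit, provided that the
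\emph{groups of components} of the isotropy groups and the orbit equivalence
relation are amenable. The second condition is automatic when the orbits are
locally closed, and both are automatic for semialgebraic groupoids. The proof
rests on a structure theorem: every Lie groupoid acts on a canonical fiberwise
compact space, built from the minors of its anchor map, in such a way that all
stabilizers have solvable Lie algebras. Neither of the two remaining hypotheses
can be removed, even for the Laplacian. Under the same two hypotheses a Lie
groupoid has Exel's property, and we observe that a general Lie groupoid does
not.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the characterization of Fredholm operators on a non-compact
manifold by ellipticity and invertibility at infinity. We establish it for
manifolds whose ends are modeled by a Lie groupoid, allowing arbitrary connected
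Lie groups, semisimple ones included, as isotropy groups at infinity.

\subsection{Background and main result}
We use the framework of Carvalho, Nistor, and Qiao \cite{CNQ}. Let
$\maG \tto M$ be a Hausdorff Lie groupoid over a compact manifold with corners,
and let $U \subset M$ be a dense, open, invariant subset over which $\maG$ is the
pair groupoid $U \times U$. A metric on the Lie algebroid of $\maG$ makes $U$ a
complete Riemannian manifold. An element $P$ of the calculus
$\Psi^m(\maG; E, E')$ is an invariant family of pseudodifferential operators
$P_x$ on the fibers $\maG_x$ of the domain map. For $x \in U$, these are all
copies of one operator on $U$, still denoted $P$. The remaining ones are the
\emph{limit operators} of $P$. The closure of $\Psi^m(\maG; E, E')$ in the norm
of operators $H^s(U; E) \to H^{s-m}(U; E')$ is denoted $L^m_s(\maG; E, E')$.

The main theorem of \cite{CNQ} (Theorem 4.17 there) asserts that $P$ is Fredholm
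if, and only if, it is elliptic and its limit operators are invertible. It has two
hypotheses: $\maG$ must be a stratified submersion groupoid, and all the
isotropy groups $\maG_x^x$ must be amenable. Earlier criteria of this type are in
\cite{LMN, LN}. The first hypothesis can be dispensed with if $\maG$ itself is
amenable. This follows from the work of Nistor and Prudhon \cite{NP}, which
extends a theorem of Exel \cite{Exel} and relies on \cite{IW}; see also Austin
and Zhang \cite{AZ}. C\^ome \cite{Come} showed that the validity of the criterion
is a local property of $\maG$, and deduced it for groupoids given locally by
actions of amenable groups; see also \cite{CCQ}.

The sufficient conditions just quoted all force the isotropy groups to be
amenable. Beyond that case, such criteria are available when the groupoid comes
from the action of an exact group \cite{KW, AD}, or when the underlying metric
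space is assumed to have Yu's property A \cite{Georgescu, SW}. In general, no
group acts on $M$, and exactness is what one has to prove. We obtain it from the
smooth structure of $\maG$, under the following two assumptions. Here $H^\circ$
denotes the identity component of a Lie group $H$.
\begin{enumerate}
\item[(A1)] For every $x \in M$, the discrete group
  $\maG_x^x/(\maG_x^x)^\circ$ is amenable.
\item[(A2)] The orbit relation of $\maG$ is amenable (Definition
  \ref{def.orbit}). This is the case, for instance, if the orbits are locally
  closed.
\end{enumerate}

\begin{theorem}\label{thm.main}
Let $\maG \tto M$ be a Hausdorff Lie groupoid with $M$ compact, and let
$U \subset M$ be a dense, open, invariant subset with $\maG_U \simeq U \times U$.
Assume \textup{(A1)} and \textup{(A2)}. Then, for all smooth vector bundles
$E, E' \to M$, all $s \in \RR$, and all
$P \in L^m_s(\maG; E, E') \supset \Psi^m(\maG; E, E')$,
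\begin{multline*}
  P : H^s(U; E) \to H^{s-m}(U; E') \mbox{ is Fredholm}
  \ \ \Leftrightarrow \ \ P \mbox{ is elliptic and}\\
  P_x : H^s(\maG_x; E) \to H^{s-m}(\maG_x; E')
  \mbox{ is invertible for all } x \in M \smallsetminus U\,.
\end{multline*}
\end{theorem}

No uniform bound on the inverses of the limit operators is required. Both the
groupoids of \cite[Theorem 4.17]{CNQ} and all amenable Lie groupoids satisfy (A1)
and (A2), so the theorem contains those two results (Subsection
\ref{ssec.classes}). Its new feature is that nothing is assumed about
$(\maG_x^x)^\circ$, nor about the local structure of $\maG$.

\subsection{A blow-up with solvable stabilizers}
A connected Lie group acts on the manifold of complete flags in its Lie algebra
with amenable stabilizers, and this is one way to see that it is exact. The
argument does not carry over directly to a Lie groupoid. The isotropy Lie algebras
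jump in dimension, and the groupoid does not act on its Lie algebroid. We get
around this by recording, together with a flag in the kernel of the anchor map
$\varrho$, the directions of all the nonzero exterior powers $\Lambda^k \varrho$,
and then passing to the closure.

\begin{theorem}\label{thm.blowup}
Every Hausdorff Lie groupoid $\maG \tto M$ acts continuously on a canonical
locally compact space $\hM$, with proper and surjective moment map $\hM \to M$, in
such a way that all stabilizers have solvable Lie algebras. If $\maG$ satisfies
\textup{(A1)} and \textup{(A2)}, then $\maG \ltimes \hM$ is measurewise amenable.
If $\maG$ satisfies \textup{(A1)} and has locally closed orbits, then
$\maG \ltimes \hM$ is amenable.
\end{theorem}

In the last case, $\maG$ is thus amenable at infinity in the sense of \cite{AD}.
The construction of $\hM$ borrows from the classical space of complete
collineations (see \cite{Thaddeus}) and from the blow-ups of singular foliations
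of Mohsen \cite{Mohsen} and Louis \cite{Louis}, which use limits of kernels of
anchor maps. The proof of solvability is in the spirit of Thurston's stability
theorem \cite{Thurston}: a cocycle identity survives rescaling. To our knowledge,
Theorem \ref{thm.blowup} is new. The passage from an amenable action to exact
sequences of reduced $C^*$-algebras is standard \cite{AD}.

\subsection{Exel's property}
Following \cite{CNQ}, a groupoid has \emph{Exel's property} if each irreducible
representation of its reduced $C^*$-algebra factors through a single regular
representation. Whether all Lie groupoids have this property was left open in
\cite[Subsection 3.2]{CNQ}. We prove that those satisfying (A1) and (A2) do, as do
their restrictions to closed invariant subsets (Theorem \ref{thm.Exel}). We also
point out that the answer is negative in general, by running an argument of
Voiculescu (see \cite{NP}) on a groupoid of the kind used by Higson, Lafforgue,
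and Skandalis \cite{HLS}.

\subsection{Examples and applications}
Theorem \ref{thm.main} applies to every semialgebraic Lie groupoid with compact
base and a dense pair groupoid orbit, with no amenability condition left to check.
For a groupoid with connected $d$-fibers, it suffices that the orbits be locally
closed and have amenable fundamental groups. This condition can be read off from
the vector fields that define the geometry.

Conditions (A1) and (A2) are sufficient, and we do not claim that they are
necessary. However, neither can be deleted from the theorem. We exhibit a complete
six-dimensional manifold with two compactifications, one satisfying only (A1) and
the other only (A2), whose Laplacian is not Fredholm although all of its limit
operators are invertible.

\subsection{Contents of the paper}
Section \ref{sec.amenable} fixes the conventions, states the results on amenable
groupoids that we quote, and reduces the amenability of a groupoid action to that
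of the actions of the isotropy groups. Section \ref{sec.blowup}, the core of the
paper, proves Theorem \ref{thm.blowup}. Section \ref{sec.Fredholm} deduces Exel's
property and Theorem \ref{thm.main}. Section \ref{sec.ex} contains the examples
and counterexamples; it uses only the statements of the preceding results. The
numbering of results in \cite{CNQ} is that of the arXiv version.

\section{Groupoids and amenability}\label{sec.amenable}

This section contains the measure-theoretic part of the argument, in which the
smooth structure plays no role.

\subsection{Conventions}
Locally compact spaces are Hausdorff and second countable. Locally compact
groupoids come with a Haar system. Lie groupoids are as in \cite{CNQ}: they are
Hausdorff, may have corners, and their domain map is a tame submersion. Manifolds
have pure dimension.

For a groupoid $\maG \tto M$ with domain and range maps $d$ and $r$, we write
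$\maG_S = d^{-1}(S)$, $\maG^S = r^{-1}(S)$, and
$\maG_x^x = \maG_x \cap \maG^x$. The regular representation on $L^2(\maG_x)$ is
denoted $\pi_x$, and $\rCs{\maG}$ is the completion of $\maC_c(\maG)$ in the norm
$\sup_x \|\pi_x(\cdot)\|$. If $O \subset M$ is open and invariant, then
$\rCs{\maG_O}$ is an ideal of $\rCs{\maG}$.

We denote by $\lambda^x$ the \emph{left} Haar system, carried by the fibers
$\maG^x$. For a measure $\kappa$ on $M$ we put
$\kappa \circ \lambda = \int \lambda^x \, d\kappa(x)$. The measure $\kappa$ is
\emph{quasi-invariant} if inversion preserves the class of $\kappa \circ \lambda$.
The norm of a measure is its total variation.

A \emph{fiberwise compact $\maG$-space} is a locally compact space $Y$ with a
continuous action of $\maG$ whose moment map $p : Y \to M$ is proper and
surjective. We write $Y_x = p^{-1}(x)$. The arrows of the action groupoid
$\maG \ltimes Y$ are the pairs $(g, z)$ with $d(g) = p(z)$, going from $z$ to
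$gz$. Its $r$-fiber over $z$ is identified with $\maG^{p(z)}$ and carries the
measure $\lambda^{p(z)}$.

\subsection{Amenable groupoids}
Let $\maH \tto X$ be a locally compact groupoid. The \emph{defect} of a Borel
family $\mu = (\mu^x)_{x \in X}$ of finite measures on the fibers $\maH^x$ is the
function
\[
  \maH \ni g \, \mapsto \, \| g \mu^{d(g)} - \mu^{r(g)} \| \,.
\]
A \emph{mean} is a family of probability measures of the form
$\mu^x = f \lambda^x$, where $f \ge 0$ is a Borel function on $\maH$.

The groupoid $\maH$ is \emph{amenable} if there are functions
$0 \le f_n \in \maC_c(\maH)$ such that, uniformly on compact sets, the masses of
the families $(f_n \lambda^x)$ tend to $1$ and their defects tend to $0$. It is
\emph{measurewise amenable} if, for every quasi-invariant probability measure
$\kappa$ on $X$, there is a sequence of means whose defects tend to $0$ almost
everywhere for $\kappa \circ \lambda$. The latter property clearly passes to
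restrictions to closed invariant subsets. An action is called amenable if its
action groupoid is. We shall use the following known results.

\begin{theorem}\label{thm.known}
Let $\maH \tto X$ be a locally compact groupoid.
\begin{enumerate}[(i)]
\item \textup{(\cite{Renault15})} If there is a sequence of Borel families of
  probability measures on the fibers $\maH^x$ whose defects tend to $0$
  pointwise, then $\maH$ is amenable.
\item \textup{(\cite[Theorem 9.86]{Williams})} If the orbits of $\maH$ are
  locally closed and its isotropy groups are amenable, then $\maH$ is amenable.
\item \textup{(\cite[Propositions 3.2.14 and 6.1.8]{ADR})} If $\maH$ is
  measurewise amenable, then $C^*(\maH) = \rCs{\maH}$.
\item \textup{(\cite{Renault91}, \cite[Proposition 2.6]{CNQ})} If $F \subset X$
  is closed and invariant and $C^*(\maH_F) = \rCs{\maH_F}$, then the kernel of
  the restriction map $\rCs{\maH} \to \rCs{\maH_F}$ is
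  $\rCs{\maH_{X \smallsetminus F}}$.
\end{enumerate}
\end{theorem}

We also need two selection theorems. A continuous surjection between compact
metric spaces has a Borel section \cite{FM}. An equivalence relation on a Polish
space whose classes are $G_\delta$ sets, and for which open sets have Borel
saturations, admits a Borel map choosing one point from each class
\cite{Srivastava}.

\subsection{The orbit relation}
We now make condition (A2) precise.

\begin{definition}\label{def.orbit}
A locally compact groupoid $\maG \tto M$ has \emph{amenable orbit relation} if,
for every quasi-invariant probability measure $\kappa$ on $M$, there are Borel
families $(m_n^x)_{x \in M}$ of probability measures on $M$ such that $m_n^x$ is
carried by the orbit of $x$ and
\[
  \| m_n^{r(g)} - m_n^{d(g)} \| \to 0 \quad
  \mbox{for $\kappa \circ \lambda$-almost every } g \in \maG \,.
\]
\end{definition}

\begin{lemma}\label{lemma.orbit}
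The orbit relation of $\maG$ is amenable if the orbits are locally closed, and
also if $\maG$ is measurewise amenable.
\end{lemma}

\begin{proof}
Saturations of open sets are open, and locally closed sets are $G_\delta$. In the
first case there is therefore a Borel map $s : M \to M$ choosing one point from
each orbit, and we take for $m_n^x$ the Dirac mass at $s(x)$. In the second case,
we take $m_n^x = d_* \mu_n^x$, where the $\mu_n$ are means with defects tending to
zero, and we note that $d_*(g\mu) = d_* \mu$.
\end{proof}

\begin{proposition}\label{prop.extension}
Let $\maG \tto M$ be a locally compact groupoid with amenable orbit relation, and
let $p : Y \to M$ be a fiberwise compact $\maG$-space. Assume that $\maG_x^x$ acts
amenably on $Y_x$ for every $x \in M$. Then $\maG \ltimes Y$ is measurewise
amenable. If the orbits of $\maG$ are locally closed, then $\maG \ltimes Y$ is
amenable.
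\end{proposition}

\begin{proof}
We follow the usual proof that amenability is stable under extensions; compare
\cite[Section 5.3]{ADR}. Fix compact sets $C_k \subset \maG$, each contained in
the interior of the next, with union $\maG$.
\smallskip

\emph{Step 1. There are means $\nu_k$ on $\maG \ltimes Y$ such that}
\begin{equation}\label{eq.nu}
  \| h \nu_k^z - \nu_k^{hz} \| \le 4/k \quad
  \mbox{for all } x \in M,\ z \in Y_x,\ h \in C_k \cap \maG_x^x \,.
\end{equation}
Let $f \ge 0$ be a continuous, compactly supported function on
$\{(z, g) \mid p(z) = r(g)\}$, and put $f^z = f(z, \cdot)\lambda^{p(z)}$. With $k$
fixed, call $f$ \emph{good at $x$} if $\|f^z\| > 1/2$ and
$\|h f^z - f^{hz}\| < 1/k$ for all $z \in Y_x$ and $h \in C_k \cap \maG_x^x$. Both
norms depend continuously on $(h, z)$. Since $p$ is proper and
$\{h \in C_k \mid d(h) = r(h)\}$ is compact, the set of points at which $f$ is
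good is open.

Given $x$, let $H = \maG_x^x$. By hypothesis, there is
$0 \le \varphi \in \maC_c(Y_x \times H)$ such that the measures
$\varphi^z = \varphi(z, h)\,dh$ on $H$ satisfy the two inequalities above. Choose
$0 \le \beta \in \maC_c(\maG^x)$ with $\int \beta \, d\lambda^x = 1$, and set
\[
  f(z, g) = \int_H \varphi(z, h) \beta(h^{-1} g) \, dh \,, \qquad
  (z, g) \in Y_x \times \maG^x \,.
\]
Then $\|f^z\| = \|\varphi^z\|$ and
$\|h f^z - f^{hz}\| \le \|h \varphi^z - \varphi^{hz}\|$. Any nonnegative,
continuous, compactly supported extension of $f$ is thus good at $x$.

Since $M$ is Lindel\"of, there are functions $f_1, f_2, \ldots$ such that at each
point of $M$ one of them is good. Put $\nu_k^z = f_i^z/\|f_i^z\|$, where $i$ is the
first index such that $f_i$ is good at $p(z)$. This is a mean. It satisfies
\eqref{eq.nu} because $z$ and $hz$ have the same index $i$.
\smallskip

\emph{Step 2.} By applying the first selection theorem to the sets $C_k$ in turn,
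we obtain a Borel map that assigns an arrow $\sigma(x, y)$ from $y$ to $x$ to each
pair of points in the same orbit. Let $(m^x)$ be a Borel family of probability
measures carried by the orbits. For $z \in Y_x$, put $z_y = \sigma(x, y)^{-1} z$
and
\[
  \mu^z = \int \sigma(x, y) \, \nu_k^{z_y} \, dm^x(y) \,.
\]
This is a mean on $\maG \ltimes Y$. Let $g$ be an arrow from $x$ to $x'$, and let
$h_y = \sigma(x', y)^{-1} g \, \sigma(x, y) \in \maG_y^y$. Then
$g \sigma(x, y) = \sigma(x', y) h_y$ and $h_y z_y = (gz)_y$. Hence
\begin{equation}\label{eq.defect}
  \| g \mu^z - \mu^{gz} \| \, \le \,
  \int \| h_y \nu_k^{z_y} - \nu_k^{h_y z_y} \| \, dm^x(y)
  \, + \, \| m^x - m^{x'} \| \,.
\end{equation}
For fixed $m$, the integral is at most $2$, and it tends to $0$ as $k \to \infty$
for every $(g, z)$, by \eqref{eq.nu} and dominated convergence.

If the orbits are locally closed, the family $m$ in the proof of Lemma
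\ref{lemma.orbit} makes the last term vanish, and Theorem \ref{thm.known}(i)
applies.

In general, let $\kappa$ be a quasi-invariant probability measure on $Y$. The
projection $\maG \ltimes Y \to \maG$ commutes with inversion and sends
$\kappa \circ \lambda$ to $(p_* \kappa) \circ \lambda$. So $p_* \kappa$ is
quasi-invariant, and Definition \ref{def.orbit} provides families $m_n$ for which
the last term of \eqref{eq.defect} tends to $0$ almost everywhere. Fix a
probability measure $\vartheta$ equivalent to $\kappa \circ \lambda$. For
$m = m_n$, choose $k = k(n)$ so that the first term has $\vartheta$-integral less
than $2^{-n}$. The defects of the resulting means tend to $0$ almost everywhere.
\end{proof}

\section{A blow-up with solvable stabilizers}\label{sec.blowup}

In this section $\maG \tto M$ is an arbitrary Lie groupoid. Its Lie algebroid is
denoted $A$, the rank of $A$ is $N$, and the anchor map is $\varrho : A \to TM$.
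The bracket on sections of $A$ is that of right invariant vector fields. The space
$\frg_x = \ker \varrho_x$ is the Lie algebra of $\maG_x^x$.

\subsection{The jet groupoid}
We recall a standard construction (see \cite{ELW}). A local bisection is a local
section $b$ of $d$ such that $r \circ b$ is a diffeomorphism between open subsets
of $M$. The $1$-jets of local bisections form a Lie groupoid $\maJ \tto M$, with a
morphism
\[
  \tau : \maJ \to \maG \,, \qquad \tau(j^1_x b) = b(x) \,.
\]
The fiber $\tau^{-1}(g)$ consists of the linear maps
$\xi : T_{d(g)} M \to T_g \maG$ such that $d_* \xi = 1$ and $r_* \xi$ is
invertible. (At a corner, tameness of $d$ and $r$ ensures that each such $\xi$ is
the jet of a local bisection.) This is a nonempty open subset of an affine space,
and $\maJ$ is open in an affine bundle over $\maG$. In particular, $\tau$ is
surjective and open.

Let $j = j^1_x b$ and let $g = b(x)$ have range $x'$. Differentiating $r \circ b$
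gives an isomorphism $j_T : T_x M \to T_{x'} M$. Differentiating the map
$h \mapsto b(r(h)) \, h \, g^{-1}$, from $\maG_x$ to $\maG_{x'}$, at the unit gives
an isomorphism $j_A : A_x \to A_{x'}$. These are smooth representations of $\maJ$
on $TM$ and on $A$, and the definitions give
\begin{equation}\label{eq.jet}
  \varrho_{x'} \circ j_A = j_T \circ \varrho_x \,, \qquad
  j_A \vert_{\frg_x} = \Ad_g \,,
\end{equation}
where $\Ad_g : \frg_x \to \frg_{x'}$ is the differential of conjugation by $g$.

\subsection{Construction of the blow-up}
For $0 \le q \le \min(N, \dim M)$, consider the fibered product over $M$
\[
  \maB_q \, = \, \prod_{k=1}^{q} \PP(\Lambda^k A^* \otimes \Lambda^k TM)
  \ \times \ \prod_{i=0}^{N-q} \Gr_i(A) \,.
\]
It is a bundle with compact fibers, on which $\maJ$ acts continuously. We write
its points as $z = (x; [\omega_1], \ldots, [\omega_q]; \frf_0, \ldots,
\frf_{N-q})$, and we put $p(z) = x$.

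\begin{definition}\label{def.blowup}
Let $\hM_q' \subset \maB_q$ be the set of points $z$ such that $\varrho_x$ has
rank $q$,
\[
  [\omega_k] = [\Lambda^k \varrho_x] \ \mbox{ for } 1 \le k \le q \,,
  \quad \mbox{and} \quad
  0 = \frf_0 \subset \frf_1 \subset \ldots \subset \frf_{N-q} = \frg_x \,.
\]
Let $\hM_q$ be the closure of $\hM_q'$ in $\maB_q$. The \emph{blow-up} $\hM$ is the
disjoint union of the spaces $\hM_q$. Its fiber over $x \in M$ is denoted $Z_x$.
\end{definition}

The space $\hM$ is locally compact, and $p : \hM \to M$ is proper and surjective.
In general $\maG$ does not act on $\maB_q$, but it does act on $\hM_q$.

\begin{proposition}\label{prop.action}
The action of $\maJ$ preserves $\hM_q$. For $z \in \hM_q$ and $j \in \maJ$ with
domain $p(z)$, the point $jz$ depends only on $z$ and $\tau(j)$. Likewise, for each
representative $\omega_k$ of a component of $z$, the vector $j \omega_k$ depends
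only on $\omega_k$ and $\tau(j)$. In this way $\hM$ becomes a fiberwise compact
$\maG$-space.
\end{proposition}

\begin{proof}
By \eqref{eq.jet}, a jet $j$ from $x$ to $x'$ sends $\Lambda^k \varrho_x$ to
$\Lambda^k \varrho_{x'}$, and it acts on flags in $\frg_x$ through
$\Ad_{\tau(j)}$. This proves the first three assertions with $\hM_q'$ in place of
$\hM_q$.

Let now $z = \lim z_n$ with $z_n \in \hM_q'$, and let $j, j'$ be jets with domain
$p(z)$ and $\tau(j) = \tau(j')$. Since $d \circ \tau$ is open, there are jets
$j_n \to j$ with domain $p(z_n)$. Since $\tau$ is open, there are jets
$j_n' \to j'$ with $\tau(j_n') = \tau(j_n)$. Therefore
\[
  jz = \lim j_n z_n = \lim j_n' z_n = j'z \, \in \, \hM_q \,.
\]
We can write $\omega_k = \lim c_n \Lambda^k \varrho_{p(z_n)}$ with real numbers
$c_n$, and the same argument gives $j \omega_k = j' \omega_k$.

Finally, if $(g_n, z_n) \to (g, z)$ in $\maG \times_M \hM$, we lift $g$ to a jet
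$j$ and $g_n$ to jets $j_n \to j$. Then $g_n z_n = j_n z_n \to jz = gz$, so the
action of $\maG$ is continuous.
\end{proof}

\subsection{The stabilizers}
Throughout this subsection we fix a point
\[
  z = (x; [\omega_1], \ldots, [\omega_q]; \frf_0, \ldots, \frf_{N-q}) \in \hM_q
\]
and a sequence $z_n \in \hM_q'$ converging to it, with $y_n = p(z_n)$. Using a
frame of $A$ and coordinates on $M$ near $x$, we identify all the nearby fibers
$A_y$ with a Euclidean space $V$, and all the $T_y M$ with a Euclidean space $T$.
We give
\[
  \Omega = \Lambda V^* \otimes \Lambda T
\]
the product
$(\alpha \otimes u)(\alpha' \otimes u') = (\alpha \wedge \alpha') \otimes
(u \wedge u')$, and we grade it by the degree in $\Lambda V^*$. Then
$\varrho_y \in V^* \otimes T$ and $\varrho_y^k = k! \, \Lambda^k \varrho_y$.
Contraction with $X \in V$ is an odd derivation $\iota_X$ of $\Omega$.

We need two facts about the tensors $\omega_k$. The first is linear algebra.

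\begin{lemma}\label{lemma.linear}
Let $X, X' \in V$.
\begin{enumerate}[(i)]
\item If $2 \le k \le q$ and
  $\iota_X \omega_{k-1} = \iota_{X'} \omega_{k-1} = 0$, then
  $\iota_X \iota_{X'} \omega_k = 0$.
\item If $q \ge 1$ and $\iota_X \omega_q = 0$, then $X \in \frf_{N-q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take singular value decompositions
\[
  \varrho_{y_n} = \sum_{i=1}^q s_{i,n} \, e_{i,n}^* \otimes u_{i,n} \,, \qquad
  s_{1,n} \ge \ldots \ge s_{q,n} > 0 \,,
\]
where $(e_{i,n})_{i \le N}$ is an orthonormal basis of $V$ and
$(u_{i,n})_{i \le q}$ is an orthonormal family in $T$. After passing to a
subsequence, $e_{i,n} \to e_i$, $u_{i,n} \to u_i$, and the limits
$a_{il} = \lim_n s_{i,n}/s_{l,n} \in [0, 1]$ exist for all $l \le i \le q$. Let
$l^+$ be the largest $i$ with $a_{il} > 0$. Then $l^+ \ge l$, and $l^+$ is a
nondecreasing function of $l$.

Dividing $\Lambda^k \varrho_{y_n}$ by $s_{1,n} \cdots s_{k,n}$ and taking the
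limit, we find that, up to a nonzero factor,
\[
  \omega_k = \sum_{I = \{i_1 < \ldots < i_k\} \subset \{1, \ldots, q\}}
  a_I \, e_I^* \otimes u_I \,,
  \qquad a_I = \prod_{l=1}^k a_{i_l l} \,.
\]
Here $a_I \neq 0$ if, and only if, $i_l \le l^+$ for all $l$. The $u_I$ are
linearly independent. So $\iota_X \omega_k = 0$ means that $e_i^*(X) = 0$ whenever
$i$ belongs to a $k$-element set $I$ with $a_I \neq 0$.

For (i), apply this to $\omega_{k-1}$ and to the sets $\{1, \ldots, k-2, i\}$ with
$k-1 \le i \le (k-1)^+$. We obtain $e_i^*(X) = e_i^*(X') = 0$ for all
$i \le (k-1)^+$. If $|I| = k$ and $a_I \neq 0$, then
$i_1, \ldots, i_{k-1} \le (k-1)^+$. Thus all factors of $e_I^*$, except possibly
the last, vanish on both $X$ and $X'$, and so $\iota_X \iota_{X'} e_I^* = 0$.

For (ii), the only set that occurs in $\omega_q$ is $\{1, \ldots, q\}$. Hence $X$
lies in the span of $e_{q+1}, \ldots, e_N$, which is
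$\lim \ker \varrho_{y_n} = \frf_{N-q}$.
\end{proof}

The second fact comes from the compatibility of $\varrho$ with brackets. Regard
$X, X' \in V$ as constant sections of $A$ and $u \in T$ as a constant vector field.
For $y$ near $x$, put
\[
  c_y(X, X') = [X, X'](y) \in V \,, \qquad
  t_y(X) u = [\varrho X, u](y) = - D(\varrho X)_y \, u \in T \,.
\]
Let $\delta_y$ be the odd derivation of $\Omega$, of degree one, given on the
generators $\alpha \in V^*$ and $u \in T$ by
\[
  (\delta_y \alpha)(X, X') = - \alpha(c_y(X, X')) \,, \qquad
  (\delta_y u)(X) = t_y(X) u \,.
\]
It depends continuously on $y$. (Its square need not vanish.) We write
$\delta = \delta_x$ and $L_X = \iota_X \delta + \delta \iota_X$. Then $L_X$ is an
even derivation, and
\begin{equation}\label{eq.Cartan}
  L_X \alpha = - \alpha \circ c_x(X, \cdot) \,, \quad
  L_X u = t_x(X) u \,, \quad
  L_X \iota_{X'} - \iota_{X'} L_X = \iota_{c_x(X, X')} \,.
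\end{equation}
The last identity holds because its two sides are odd derivations that agree on
the generators. On $\frg_x$, the map $c_x$ is the Lie bracket.

\begin{lemma}\label{lemma.cocycle}
Let $H_z \subset \maG_x^x$ be the stabilizer of $z$ and let $\frl$ be its Lie
algebra. For $1 \le k \le q$, we have
\begin{enumerate}[(i)]
\item $\delta \omega_k = 0$;
\item $L_X \omega_k = 0$ for all $X \in [\frl, \frl]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $\varrho [X, X'] = [\varrho X, \varrho X']$, evaluated at $y$, reads
\[
  \varrho_y \, c_y(X, X') = t_y(X) \varrho_y X' - t_y(X') \varrho_y X \,.
\]
This says that $\delta_y \varrho_y = 0$. Since $\delta_y$ is a derivation, it
annihilates every multiple of $\varrho_y^k$. But $\omega_k$ is a limit of multiples
of $\varrho_{y_n}^k$, and $\delta_{y_n} \to \delta$. This proves (i).

By Proposition \ref{prop.action}, the group $H_z$ acts on the line $\RR \omega_k$
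through a continuous character $\chi_k : H_z \to \RR^*$. Let $X \in \frl$. The
local flow of the right invariant vector field defined by the constant section $X$
is left multiplication by local bisections $b_s$, with $b_s(x) = \exp(sX)$. Let
$j_s = j^1_x b_s$. The maps $(j_s)_A$ and $(j_s)_T$ are given by push-forward along
this flow and along the flow of $\varrho X$, and the latter flow fixes $x$. Their
derivatives at $s = 0$ are therefore $-c_x(X, \cdot)$ and $-t_x(X)$. By
\eqref{eq.Cartan}, the derivative of the action of $j_s$ on $\Omega$ is $-L_X$.
Differentiating $j_s \omega_k = \chi_k(\exp sX) \omega_k$ gives
$L_X \omega_k = - d\chi_k(X) \omega_k$. Since $d\chi_k$ vanishes on $[\frl, \frl]$,
this proves (ii).
\end{proof}

We come to the key step of the paper.

\begin{theorem}\label{thm.solvable}
The stabilizer of every point of $\hM$ has a solvable Lie algebra.
\end{theorem}

\begin{proof}
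With the notation above, let $\frs$ be the term at which the derived series of
$\frl$ stabilizes. Then $\frs = [\frs, \frs]$, and we have to show that $\frs = 0$.

Let $X, X' \in \frs$ and $1 \le k \le q$. Lemma \ref{lemma.cocycle} gives
$L_X \omega_k = 0$ and
\[
  \delta \iota_{X'} \omega_k = L_{X'} \omega_k - \iota_{X'} \delta \omega_k = 0 \,.
\]
Together with \eqref{eq.Cartan}, this yields
\begin{equation}\label{eq.key}
  \iota_{[X, X']} \omega_k \, = \, L_X \iota_{X'} \omega_k
  \, = \, \delta \, \iota_X \iota_{X'} \omega_k \,.
\end{equation}
We claim that $\iota_X \omega_k = 0$ for all $X \in \frs$, and argue by induction
on $k$. For $k = 1$, the right-hand side of \eqref{eq.key} vanishes for degree
reasons. For $k \ge 2$, it vanishes by the induction hypothesis and Lemma
\ref{lemma.linear}(i). In both cases the claim follows, since $\frs$ is spanned by
the brackets $[X, X']$.

Lemma \ref{lemma.linear}(ii) now shows that $\frs \subset \frf_{N-q}$. This is
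also true if $q = 0$, since then $\frf_{N-q} = V$. The inclusions
$\frf_0 \subset \ldots \subset \frf_{N-q} \subset \frg_x$ hold at $z$, by passage
to the limit, and the spaces $\frf_i$ are stable under $\Ad(H_z)$. Thus
$\ad(\frs)$ acts on $\frf_{N-q}$ by triangular matrices. The image of $\frs$ in
this representation is both solvable and perfect, and hence zero. Therefore
$\frs = [\frs, \frs] \subset [\frs, \frf_{N-q}] = 0$.
\end{proof}

\subsection{Amenability of the action}
Amenable stabilizers do not by themselves make an action amenable. Here we can use
in addition that the action on each fiber comes from a linear one.

\begin{proposition}\label{prop.fiber}
Let $x \in M$ and $H = \maG_x^x$. If $H/H^\circ$ is amenable, then $H$ acts
amenably on $Z_x$.
\end{proposition}

\begin{proof}
Let $\widetilde H$ be the identity component of the Lie group
$\maJ_x^x = \tau^{-1}(H)$. Since $\tau$ is open, $\tau(\widetilde H) = H^\circ$.
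Consider the representation
\[
  \theta : \widetilde H \to GL(A_x) \times GL(T_x M) \,, \qquad
  \theta(j) = (j_A, j_T) \,.
\]
Let $\fra = d\theta(\Lie \widetilde H)$, and let $S$ be the real Zariski closure of
$\theta(\widetilde H)$. The group $S$ preserves $\frg_x$ and acts algebraically on
the fibers of the bundles $\maB_q$ over $x$. We use three classical facts.
\begin{itemize}
\item By Chevalley's theorem \cite[Corollary 7.9]{Borel},
  $[\Lie S, \Lie S] = [\fra, \fra]$, and this is the Lie algebra of a real
  algebraic group.
\item A real algebraic group has finitely many connected components.
\item The orbits of a real algebraic action are locally closed
  \cite[Theorem 3.1.3]{Zimmer}. Hence so are the orbits of the identity component
  of the acting group.
\end{itemize}

\emph{Step 1. For $z \in Z_x$, the group $H^\circ \cap H_z$ is amenable.} Let $S_z$
be the stabilizer of $z$ in $S$. It is a real algebraic group, and
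$[\Lie S_z, \Lie S_z] \subset \fra \cap \Lie S_z$. If
$d\theta(\widetilde X) \in \Lie S_z$, then the one-parameter group
$\tau(\exp s \widetilde X)$ fixes $z$. By \eqref{eq.jet}, the restriction of
$d\theta(\widetilde X)$ to $\frg_x$ then lies in $\ad(\Lie H_z)$, which is solvable
by Theorem \ref{thm.solvable}. So the restriction of $\Lie S_z$ to $\frg_x$ has a
solvable derived algebra, and is itself solvable. It follows that the group
$S_z \vert_{\frg_x}$ has a solvable subgroup of finite index. This group contains
$\Ad(H^\circ \cap H_z)$, and the kernel of $\Ad$ on $H^\circ$ is central. Thus
$H^\circ \cap H_z$ is virtually solvable, and so amenable.
\smallskip

\emph{Step 2. The closure $D$ of the commutator subgroup $[H^\circ, H^\circ]$ acts
amenably on $Z_x$.} The orbits of $[H^\circ, H^\circ]$ in $Z_x$ are orbits of
$\theta([\widetilde H, \widetilde H])$. The latter is the connected Lie group with
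Lie algebra $[\fra, \fra]$, and hence the identity component of a real algebraic
group. So these orbits are locally closed.

Let $O$ be one of them and let $h \in D$. Then $hO$ is again an orbit of the normal
subgroup $[H^\circ, H^\circ]$. By continuity, $h^{\pm 1} O \subset \overline O$, so
$hO$ and $O$ have the same closure. Both are open and dense in that closure. They
therefore meet, and $hO = O$. Thus $D$ has the same orbits as
$[H^\circ, H^\circ]$. Its stabilizers are amenable by Step 1, and Theorem
\ref{thm.known}(ii) applies.
\smallskip

\emph{Step 3.} The subgroup $D$ is normal in $H$. The quotient $Q = H/D$ is
amenable, being an extension of $H/H^\circ$ by the abelian group $H^\circ/D$.
Choose probability densities $f_n \in \maC_c(Q)$ with $\|h f_n - f_n\|_1 \to 0$ for
all $h \in H$. Choose also a Borel section $\sigma : Q \to H$ that sends compact
sets to relatively compact sets, and increasing compact sets $C_n$ with union $H$.
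The elements
\[
  \sigma(hu)^{-1} h \, \sigma(u) \,, \qquad h \in C_n \,,\ u \in \supp f_n \,,
\]
lie in a compact subset $D_n$ of $D$. By Step 2, there is a Borel family
$(\nu_n^z)_{z \in Z_x}$ of probability measures on $D$ with
$\| h' \nu_n^z - \nu_n^{h'z} \| \le 1/n$ for all $h' \in D_n$ and all $z$. Put
\[
  \mu_n^z = \int_Q \sigma(u) \, \nu_n^{\sigma(u)^{-1} z} \, f_n(u) \, du \,.
\]
As in \eqref{eq.defect}, we obtain
$\| h \mu_n^z - \mu_n^{hz} \| \le 1/n + \| h f_n - f_n \|_1$ for $h \in C_n$.
Theorem \ref{thm.known}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.blowup}]
The first assertion is Proposition \ref{prop.action} together with Theorem
\ref{thm.solvable}. The other two follow from Propositions \ref{prop.fiber} and
\ref{prop.extension} and Lemma \ref{lemma.orbit}.
\end{proof}

\section{Fredholm conditions}\label{sec.Fredholm}

We now turn Theorem \ref{thm.blowup} into statements about operators. The full and
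reduced $C^*$-algebras of our groupoids may differ, and we work with the reduced
ones.

\subsection{Exel's property and Fredholm groupoids}
In the terminology of \cite{AD}, the next proposition says that $\maG$ is inner
exact.

\begin{proposition}\label{prop.exact}
Let $\maG \tto M$ be a Lie groupoid satisfying \textup{(A1)} and \textup{(A2)}. Let
$F \subset M$ be closed and invariant, and let $O = M \smallsetminus F$. Then the
sequence
\[
  0 \to \rCs{\maG_O} \to \rCs{\maG} \to \rCs{\maG_F} \to 0
\]
is exact.
\end{proposition}

\begin{proof}
Only exactness in the middle needs a proof. Let $\maH = \maG \ltimes \hM$. Since
$p$ is proper, the formula $(p^* f)(g, z) = f(g)$ defines a $*$-morphism
$\maC_c(\maG) \to \maC_c(\maH)$. Under the identification
$\maH_z \simeq \maG_{p(z)}$, we have $\pi_z(p^* f) = \pi_{p(z)}(f)$. Since $p$ is
surjective, $p^*$ extends to an isometry $\rCs{\maG} \to \rCs{\maH}$.

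Suppose that $\pi_x(a) = 0$ for all $x \in F$. Then $p^* a$ restricts to zero over
$p^{-1}(F)$. The groupoid $\maH_{p^{-1}(F)}$ is measurewise amenable by Theorem
\ref{thm.blowup}. So $p^* a \in \rCs{\maH_{p^{-1}(O)}}$, by parts (iii) and (iv) of
Theorem \ref{thm.known}.

Choose $\phi_n \in \maC_c(O)$ with $0 \le \phi_n \le 1$, eventually equal to $1$ on
any given compact subset of $O$. They act as multipliers by
$\phi_n f = (\phi_n \circ r) f$. We have $(\phi_n \circ p) \, b \to b$ for every
$b \in \rCs{\maH_{p^{-1}(O)}}$, because this holds when $b$ has compact support.
Hence
\[
  \| \phi_n a - a \| = \| (\phi_n \circ p) \, p^* a - p^* a \| \to 0 \,.
\]
Each $\phi_n a$ lies in $\rCs{\maG_O}$, and so does $a$.
\end{proof}

\begin{remark}\label{rem.closed}
For $a \in \rCs{\maG}$, the set $\{x \in M \mid \pi_x(a) = 0\}$ is invariant and
closed. Indeed, the regular representations along an orbit are unitarily
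equivalent. Moreover, since $\maG$ is Hausdorff, the functions
$x \mapsto \langle \pi_x(a) \xi\vert_{\maG_x}, \eta\vert_{\maG_x} \rangle$ are
continuous for $\xi, \eta \in \maC_c(\maG)$.
\end{remark}

\begin{theorem}\label{thm.Exel}
Let $\maG \tto M$ be a Lie groupoid satisfying \textup{(A1)} and \textup{(A2)}, and
let $F \subset M$ be closed and invariant. For every irreducible representation
$\pi$ of $\rCs{\maG}$ that vanishes on $\rCs{\maG_{M \smallsetminus F}}$, there is
$x \in F$ with $\ker \pi_x \subset \ker \pi$. In particular, $\maG$ and $\maG_F$
have Exel's property.
\end{theorem}

\begin{proof}
We use the classical quasi-orbit argument. Write $I_O = \rCs{\maG_O}$ for
$O \subset M$ open and invariant. Let $O_\pi$ be the union of all such $O$ with
$\pi(I_O) = 0$. A partition of unity shows that $\pi(I_{O_\pi}) = 0$. The
complement $F_\pi$ of $O_\pi$ is thus a nonempty, closed, invariant subset of $F$.

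Let $O$ and $O'$ be open invariant sets that meet $F_\pi$. Then $\pi(I_O) \neq 0$
and $\pi(I_{O'}) \neq 0$. Since $\ker \pi$ is a prime ideal and
$I_O I_{O'} \subset I_{O \cap O'}$, the set $O \cap O'$ also meets $F_\pi$. Taking
for $O'$ the saturation of an arbitrary open set that meets $F_\pi$, we see that
$O \cap F_\pi$ is dense in $F_\pi$. Now apply Baire's theorem to the saturations of
those members of a countable basis of $M$ that meet $F_\pi$. We obtain a point
$x \in F_\pi$ whose orbit is dense in $F_\pi$.

If $\pi_x(a) = 0$, then $\pi_y(a) = 0$ for all $y \in F_\pi$, by Remark
\ref{rem.closed}. Proposition \ref{prop.exact} gives $a \in I_{O_\pi}$, and hence
$\pi(a) = 0$.
\end{proof}

Suppose now that $U \subset M$ is dense, open, and invariant, with
$\maG_U \simeq U \times U$. The representations $\pi_x$, $x \in U$, are all
equivalent to one representation $\pi_U$ on $L^2(U)$. It is faithful by Remark
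\ref{rem.closed}, and it maps $\rCs{\maG_U}$ onto the algebra $\maK$ of compact
operators. The following result extends \cite[Theorem 4.10]{CNQ}. It does not
require $M$ to be compact.

\begin{theorem}\label{thm.Fredholm}
Let $\maG \tto M$ be a Lie groupoid satisfying \textup{(A1)} and \textup{(A2)},
with $U$ as above. Then $\maG$ is a Fredholm groupoid. That is, for
$a \in \rCs{\maG}$, the operator $1 + \pi_U(a)$ is Fredholm if, and only if,
$1 + \pi_x(a)$ is invertible for all $x \in M \smallsetminus U$.
\end{theorem}

\begin{proof}
By Atkinson's theorem and the faithfulness of $\pi_U$, the operator $1 + \pi_U(a)$
is Fredholm exactly when $1 + a$ is invertible in the unitization of
$\rCs{\maG}/\rCs{\maG_U}$. In that case $1 + \pi_x(a)$ is invertible for
$x \notin U$, since $\pi_x$ factors through this quotient. Otherwise, $1 + \pi(a)$
fails to be invertible for some irreducible representation $\pi$ of the quotient.
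By Theorem \ref{thm.Exel}, $\pi$ factors through some $\pi_x$ with $x \notin U$,
and then $1 + \pi_x(a)$ is not invertible.
\end{proof}

\subsection{Pseudodifferential operators}
Assume from now on that $M$ is compact. An operator is \emph{elliptic} if its
principal symbol is invertible on the whole cosphere bundle $S^* A$, including the
part over $M \smallsetminus U$. According to \cite[Theorem 4.12]{CNQ}, the
conclusion of Theorem \ref{thm.main} holds for every Fredholm Lie groupoid with
compact base. We recall the argument, to make clear that reduced completions
suffice.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\mathbf \Psi$ be the completion of $\Psi^0(\maG)$ in the norm
$\sup_x \|P_x\|$. It contains $\rCs{\maG}$ as an ideal, and the principal symbol
identifies the quotient with $\maC(S^* A)$ \cite{LMN}. The representations $\pi_x$
are jointly faithful on $\mathbf \Psi$ and nondegenerate on $\rCs{\maG}$. So this
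ideal is essential, and $\pi_U$ is faithful on $\mathbf \Psi$.

We quote the order reduction of \cite{LN}; see also
\cite[Proposition 4.11 and the proof of Theorem 4.12]{CNQ}. It states that
\[
  a = (1 + \Delta_{E'})^{(s-m)/2} \, P \, (1 + \Delta_E)^{-s/2}
\]
is a matrix over $\mathbf \Psi$, that its symbol is invertible exactly when $P$ is
elliptic, and that $\pi_x(a)$ is given by the same formula in terms of $P_x$ and
the Laplacians of $\maG_x$. It thus suffices to prove the theorem for $a$, acting
on $L^2$. Embed $E \oplus E'$ in a trivial bundle of rank $l$ and replace $a$ with
$\big(\begin{smallmatrix} 0 & a^* \\ a & 0 \end{smallmatrix}\big) \oplus 1$. We may
then assume that $a \in M_l(\mathbf \Psi)$.

Now $\pi_U(a)$ is Fredholm if, and only if, $a$ is invertible in
$M_l(\mathbf \Psi/\maK)$. If so, the symbol of $a$ and the operators $\pi_x(a)$,
$x \notin U$, are invertible. For the converse, it is enough to show that every
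irreducible representation $\pi$ of $\mathbf \Psi/\maK$ factors either through the
symbol or through some $\pi_x$ with $x \notin U$. If $\pi$ vanishes on
$\rCs{\maG}$, it factors through the symbol. If not, its restriction to
$\rCs{\maG}$ is irreducible, and we take $x \notin U$ as in Theorem
\ref{thm.Exel}. For $b \in \mathbf \Psi$ with $\pi_x(b) = 0$, we get
$\pi(b \, \rCs{\maG}) = 0$, and hence $\pi(b) = 0$.
\end{proof}

Applying the theorem to $P - \lambda$, we obtain the essential spectrum, that is,
the set of $\lambda$ for which $P - \lambda$ is not Fredholm.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm.main}, let $P \in \Psi^m(\maG; E)$ be
elliptic of order $m > 0$, with domain $H^m(U; E)$. Then
\[
  \sigma_{\ess}(P) = \bigcup_{x \in M \smallsetminus U} \sigma(P_x) \,.
\]
In particular, the union is closed.
\end{corollary}

\section{Examples}\label{sec.ex}

We first describe classes of groupoids for which (A1) and (A2) are easy to check,
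and one explicit family with non-amenable isotropy. We then show that the two
conditions cannot be removed.

\subsection{Classes of Fredholm groupoids}\label{ssec.classes}
Call a Lie groupoid \emph{semialgebraic} if $\maG$ and $M$ can be identified, as
topological spaces, with semialgebraic sets in such a way that $d$ and $r$ become
semialgebraic maps.

\begin{corollary}\label{cor.classes}
Conditions \textup{(A1)} and \textup{(A2)} hold for a Lie groupoid $\maG$ in each
of the following cases.
\begin{enumerate}[(i)]
\item $\maG$ is amenable.
\item $\maG$ is a stratified submersion groupoid and the groups
  $\maG_x^x/(\maG_x^x)^\circ$ are amenable.
\item The fibers $\maG_x$ are connected, and the orbits are locally closed and have
  amenable fundamental groups.
\item $\maG$ is semialgebraic.
\end{enumerate}
In each case, $\maG$ has Exel's property, and it is a Fredholm groupoid as soon as
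it restricts to the pair groupoid over a dense open orbit.
\end{corollary}

\begin{proof}
In case (i), the isotropy groups are amenable \cite[Proposition 5.1.1]{ADR}, and so
are their quotients. Condition (A2) holds by Lemma \ref{lemma.orbit}. By the same
lemma, in the other cases it is enough to check that (A1) holds and that the orbits
are locally closed.

In case (ii), $M$ is by definition \cite[Definition 3.11]{CNQ} a finite union of
locally closed invariant strata, and in each stratum the orbits are the fibers of a
submersion. So they are locally closed.

In case (iii), the range map makes $\maG_x$ a connected principal
$\maG_x^x$-bundle over the orbit of $x$. The fundamental group of the orbit thus
surjects onto $\maG_x^x/(\maG_x^x)^\circ$.

In case (iv), $\maG_x^x = d^{-1}(x) \cap r^{-1}(x)$ is semialgebraic, so it has
finitely many components. An orbit $O = r(d^{-1}(x))$ is also semialgebraic, so
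$\dim(\overline O \smallsetminus O) < \dim O$, and $O$ has an interior point
relative to $\overline O$. The local diffeomorphisms $r \circ b$ defined by local
bisections preserve $O$ and act transitively on it. Hence $O$ is open in
$\overline O$.
\end{proof}

\subsection{A determinantal edge groupoid}
The groupoid of an asymptotically hyperbolic manifold is built from a tangent
groupoid and the action of $\RR_+^*$ on $[0, \infty)$; see
\cite[Subsection 5.2]{CNQ}. We replace this action with a matrix one.

Let $n \ge 3$, let $\Sigma$ be the unit sphere in the space of real $n \times n$
matrices, and let $G = \{ g \in GL_n(\RR) \mid \det g = \pm 1 \}$ act on $\Sigma$
by $g \cdot a = ga/|ga|$. Then
\[
  \det(g \cdot a) = \chi(g, a) \det a \,, \qquad
  \chi(g, a) = |ga|^{-n} \det g \,,
\]
and $\chi$ is a smooth cocycle with values in $\RR^*$. Let $B$ be a closed manifold
and let
\[
  \maT = (TB \times \{0\}) \sqcup (B \times B \times \RR^*) \tto B \times \RR
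\]
be its tangent groupoid, with the projection $t : \maT \to \RR$. The group $\RR^*$
acts on $\maT$ by the automorphisms $\alpha_c(b', b, t) = (b', b, ct)$ and
$\alpha_c(v, 0) = (v/c, 0)$. Put
\[
  \maG = \{ (g, a, \eta) \in G \times \Sigma \times \maT \mid t(\eta) = \det a \}
  \ \tto \ M = \Sigma \times B \,.
\]
If $\eta$ goes from $b$ to $b'$, then $(g, a, \eta)$ goes from $(a, b)$ to
$(g \cdot a, b')$. The product is
\[
  (g', g \cdot a, \eta') \, (g, a, \eta)
  = \big( g'g, \, a, \, \alpha_{\chi(g, a)}^{-1}(\eta') \, \eta \big) \,.
\]
This is a Hausdorff Lie groupoid. Its vector fields are generated by those of
$\mathfrak{sl}_n(\RR)$ and by the fields $(\det a) \, \partial_{b_i}$.

The group $G$ acts simply transitively on $\{\det a \neq 0\}$, so $\maG$ is the
pair groupoid over $U = \{\det a \neq 0\} \times B \simeq G \times B$. The other
orbits are the locally closed sets $(G \cdot a) \times \{b\}$ with $\det a = 0$.
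The isotropy group at such a point is $T_b B \rtimes G_a$, where
$G_a = \{g \in G \mid ga \in \RR_+^* a\}$. The group $G_a$ is semialgebraic, so it
has finitely many components. If $a$ has corank $k$, then $G_a$ contains
$SL_k(\RR)$ as a closed subgroup, and so it is not amenable for $k \ge 2$.

Thus $\maG$ is not amenable, but Theorem \ref{thm.main} applies to it. An operator
$P \in \Psi^m(\maG; E, E')$ is Fredholm if, and only if, it is elliptic and the
operators $P_{(a, b)}$ on $G \times T_b B$ are invertible whenever $\det a = 0$.

\subsection{Two groupoids that are not Fredholm}\label{ssec.counter}
The geometry in this subsection is that of Roe's warped cones \cite{Roe}, which can
fail to have property A, and of Rochon's foliated boundaries \cite{Rochon}.

Take a quaternion algebra over $\mathbb Q(\sqrt 2)$ that splits at exactly one of
the two real places. Let $\Gamma$ be a torsion-free subgroup of finite index in the
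group of norm one elements of an order. Through the split place, $\Gamma$ acts
freely, properly, and cocompactly on the hyperbolic plane $\DD$. In particular, it
is finitely generated and not amenable. Through the other place, $\Gamma$ embeds in
the group $SU(2)$ of unit quaternions. It thus acts on $\RR^4$ by left
multiplication, with
\begin{equation}\label{eq.free}
  |\gamma w - w| = |\gamma - 1| \, |w| \,.
\end{equation}
We give $U = (\DD \times \RR^4)/\Gamma$ the metric induced by the product metric.

\begin{theorem}\label{thm.counter}
There are two Hausdorff Lie groupoids $\maG \tto M$, with $M$ compact and with
connected $d$-fibers, that restrict to $U \times U$ over a dense open orbit $U$ and
have the following property. The Laplacian $\Delta$ of $U$ is an elliptic element
of $\Psi^2(\maG)$ and all of its limit operators $H^2(\maG_x) \to L^2(\maG_x)$ are
invertible, but $\Delta : H^2(U) \to L^2(U)$ is not Fredholm.
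\begin{enumerate}[(i)]
\item For the first, $U$ is the interior of a manifold with boundary $M$, and all
  isotropy groups are connected and abelian. So \textup{(A1)} holds.
\item The second has exactly two orbits, one open and one closed. So \textup{(A2)}
  holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ be the radial compactification of $\RR^4$ in case (i), and the sphere
$\RR^4 \cup \{\infty\}$ in case (ii). The Euclidean motions extend to a smooth
action on $K$, and the translations fix every point at infinity. Let
\[
  \widetilde \maG = (\DD \times \DD) \times (\RR^4 \ltimes K)
  \ \tto \ \DD \times K \,,
\]
where the arrow $(\xi', \xi; v, w)$ goes from $(\xi, w)$ to $(\xi', w + v)$. The
group $\Gamma$ acts diagonally on $\widetilde \maG$ by automorphisms, and the
action on the units is free, proper, and cocompact. So
$\maG' = \widetilde \maG/\Gamma$ is a Lie groupoid over the compact manifold
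$M = (\DD \times K)/\Gamma$, and $U$ is a dense open orbit.

Let $\maN \subset \maG'$ be the normal subgroupoid consisting of all the units and
of the isotropy groups over $U$. Its preimage in $\widetilde \maG$ is the union of
the units and of the sets
\[
  \{ (\gamma \xi, \xi; \gamma w - w, w) \mid \xi \in \DD,\ w \in \RR^4 \} \,,
  \qquad \gamma \neq 1 \,.
\]
Each of these sets is the image of a smooth section of $d$ over
$\DD \times \RR^4$, and it is closed in $\widetilde \maG$ by \eqref{eq.free}.
Together with the set of units, they form a disjoint, locally finite family,
because $\Gamma$ acts freely and properly on $\DD$. Hence $\maN$ is a closed
submanifold and $d : \maN \to M$ is a local diffeomorphism.

It follows that the equivalence relation $g \sim gh$, $h \in \maN$, is closed, that
it is locally given by diffeomorphisms, and that it is trivial on small open sets.
The quotient $\maG = \maG'/\maN$ is therefore a Hausdorff Lie groupoid, and
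$\maG' \to \maG$ is a local diffeomorphism. We have $\maG_U \simeq U \times U$, and
$\maG$ coincides with $\maG'$ over $M \smallsetminus U$. In case (i), $\Gamma$ acts
freely on the sphere at infinity, so the isotropy groups over $M \smallsetminus U$
are all $\RR^4$. In case (ii), $M \smallsetminus U \simeq \DD/\Gamma$ is a single
orbit, with isotropy group $\RR^4 \rtimes \Gamma$.

The hyperbolic and Euclidean metrics define a metric on the Lie algebroid of
$\maG$. The Laplacians $\Delta_x$ of the $d$-fibers form an elliptic element of
$\Psi^2(\maG)$, which induces $\Delta$ on $U$. For $x \notin U$, the fiber $\maG_x$
is isometric to $\DD \times \RR^4$. So $\Delta_x \ge 1/4$, and $\Delta_x$ is
invertible.

On the other hand, let $u \neq 0$ be a radial function in $\maC_c^\infty(\RR^4)$.
The functions $u_t(\xi, w) = t^{-2} u(w/t)$ are $\Gamma$-invariant and so descend
to $U$. Their norm in $L^2(U)$ does not depend on $t$. As $t \to \infty$, they tend
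weakly to $0$, and $\|\Delta u_t\| = O(t^{-2})$. Hence $\Delta$ is not Fredholm.
\end{proof}

For the last two examples, we fix a finite symmetric generating set $\Gamma_1$ of
$\Gamma$. Let $W$ be a Euclidean space on which $\Gamma$ acts orthogonally, and let
$\psi \in \maC_c^\infty(W)$ be a probability density. Define a probability density
$f_W$ on the group $W \rtimes \Gamma$ by $f_W(v, \gamma) = \psi(v)/|\Gamma_1|$ for
$\gamma \in \Gamma_1$, and $f_W(v, \gamma) = 0$ otherwise. Convolution with $f_W$
on $L^2(W \rtimes \Gamma)$ is the product of a contraction and of the average of
the translations by $\Gamma_1$. By Kesten's theorem, its norm is less than $1$.

\begin{remark}
Condition (A1) cannot be removed even for stratified submersion groupoids. To see
this, carry out the construction of case (ii) with the discrete space $\Gamma$ in
place of $\DD$. We obtain the stratified submersion groupoid
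$(\RR^4 \times \RR^4) \sqcup (\RR^4 \rtimes \Gamma)$ over the sphere $K$, as a
quotient of $\maG' = (\RR^4 \rtimes \Gamma) \ltimes K$. Regard $f_{\RR^4}$ as a
function on $\maG'$, and let $f \in \maC_c(\maG)$ be its sum along the fibers of
$\maG' \to \maG$. Then $\|\pi_\infty(f)\| < 1$, so $1 - \pi_\infty(f)$ is
invertible. But $\pi_U(f)$ acts on radial functions as convolution with $\psi$.
Hence $\|u_t - \pi_U(f) u_t\| \to 0$, and $1 - \pi_U(f)$ is not Fredholm.
\end{remark}

\subsection{A Lie groupoid without Exel's property}
The groupoid below is the deformation to the normal cone of the immersed subgroup
$\Gamma \subset SU(2)$. Groupoids of this kind were used in \cite{HLS} to
contradict exactness. The argument is the one that Voiculescu gave for a bundle of
discrete groups (see \cite{NP}).

\begin{proposition}
There is a Hausdorff Lie groupoid that does not have Exel's property.
\end{proposition}

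\begin{proof}
Let $W = \mathfrak{su}(2)$, with the adjoint action of $\Gamma$. Consider the
family of groups
\[
  \maG = \big( SU(2) \times \RR^* \big) \sqcup
  \big( (W \rtimes \Gamma) \times \{0\} \big) \ \tto \ \RR \,.
\]
We keep the usual smooth structure on $SU(2) \times \RR^*$. For each
$\gamma \in \Gamma$ we add a chart, defined on the set of
$(X, t) \in W \times \RR$ with $|tX|$ small. It sends $(X, t)$ to
$(\exp(tX) \gamma, t)$ if $t \neq 0$, and $(X, 0)$ to $((X, \gamma), 0)$. The group
operations are smooth, because $t^{-1} \log(\exp(tX) \exp(tX'))$ extends smoothly
to $t = 0$ with value $X + X'$. The space $\maG$ is Hausdorff: if
$\exp(t_n X_n) \gamma = \exp(t_n X_n') \gamma'$ with $t_n \to 0$ and $X_n, X_n'$
bounded, then $\gamma = \gamma'$.

Normalize the Haar system so that $f_W$ has integral $1$ on the fiber over $0$, and
extend $f_W$ to a function $0 \le f \in \maC_c(\maG)$. The integral $c(t)$ of $f$
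over the fiber at $t$ is continuous, with $c(0) = 1$. After multiplying $f$ by a
continuous function of $t$, we may assume that $c(t) = \max(0, 1 - |t|/\epsilon)$
for some $\epsilon > 0$. For $t \neq 0$ the fiber is a compact group, so
$\|\pi_t(f)\| = c(t) < 1$. We also have $\|\pi_0(f)\| < 1$, by the choice of $f_W$.
Thus $f$ has norm $1$ in $\rCs{\maG}$, and no regular representation attains this
norm. Some irreducible representation does attain it, and that representation
cannot factor through any $\pi_t$.
\end{proof}

\end{document}
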